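\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\lm}{\mathcal L^d}
\newcommand{\ca}{\mathcal A}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[A short proof for parallelepiped targets]{A short proof of the dimension formula for shrinking parallelepiped targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a product of $d$ $\beta$-transformations and let $P_1,P_2,\dots$ be parallelepipeds in $[0,1)^d$. Y.~He found the Hausdorff dimension of the set of $\bx$ with $T^n\bx\in P_n$ for infinitely many $n$, and showed that this set has the large intersection property. We give a short, self-contained proof of both statements. For the lower bound, we keep one preimage of the target in each cell of a regular grid and multiply the resulting densities along a sparse sequence of times. No mass transference principle or large intersection criterion is needed.
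\end{abstract}
\maketitle

\section{Introduction}
The shrinking target problem of Hill and Velani \cite{HV} is a dynamical counterpart of Diophantine approximation. It asks for the size of the set of points whose orbits enter a prescribed sequence of small sets infinitely often. A recent account of its dimension theory is given in \cite{HHL}.

Fix $\beta_1,\dots,\beta_d>1$ and put $T=T_{\beta_1}\times\cdots\times T_{\beta_d}$, where $T_\beta x=\beta x\bmod 1$ on $[0,1)$. Given a sequence $\mathcal P=\{P_n\}_{n\ge1}$ of non-degenerate parallelepipeds in $[0,1)^d$, we consider
\[W(\mathcal P)=\{\bx\in[0,1)^d:T^n\bx\in P_n\text{ for infinitely many }n\}.\]
Li, Liao, Velani and Zorin \cite{LLVZ} treated axis-parallel rectangles shrinking at most exponentially fast, using the mass transference principle of Wang and Wu \cite{WW}. Y.~He \cite{He} then settled the general case. The aim of this paper is a simpler proof of that theorem.

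By a \emph{cube} $B$ we mean an axis-parallel cube, and $|B|$ is its side length. The Hausdorff content $\hc^t(E)$ is the infimum of $\sum_j|B_j|^t$ over countable covers of $E$ by open cubes. Falconer's large intersection class $\mathscr G^s([0,1]^d)$ consists of the $G_\delta$-sets $G\subset[0,1]^d$ for which there is $c>0$ such that $\hc^t(G\cap D)\ge c|D|^t$ for all $0<t<s$ and all cubes $D\subset[0,1]^d$; see \cite{Fal} and \cite[Definition 2.1]{He2}.

Let $f=\mathrm{diag}(\beta_1^{-1},\dots,\beta_d^{-1})$. As in \cite[Lemma 3.3]{He}, we orthogonalize the $d$ edge vectors of $f^nP_n$ greedily. That is, for $k=1,\dots,d$ we project them onto the orthogonal complement of $\gamma_1^{(n)},\dots,\gamma_{k-1}^{(n)}$, and let $\gamma_k^{(n)}$ be a projection of greatest Euclidean length. Put
\[\ca_n=\{\beta_1^{-n},\dots,\beta_d^{-n},|\gamma_1^{(n)}|,\dots,|\gamma_d^{(n)}|\}.\]
Since $P_n\subset[0,1)^d$, we have
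\begin{equation}\label{eq:small}
\max\ca_n\le\sqrt d\,\max_i\beta_i^{-n}.
\end{equation}
We only consider $n$ so large that $\ca_n\subset(0,1)$, and set
\begin{equation}\label{eq:sn}
s_n=\min_{\tau\in\ca_n}\Bigg\{\sum_{i:\,\beta_i^{-n}\le\tau}1+\sum_{i:\,\beta_i^{-n}>\tau}\frac{n\log\beta_i}{-\log\tau}+\sum_{i:\,|\gamma_i^{(n)}|\ge\tau}\bigg(1-\frac{\log|\gamma_i^{(n)}|}{\log\tau}\bigg)\Bigg\}.
\end{equation}

\begin{thm}[{He \cite[Theorem 1.1]{He}}]\label{t:main}
Let $s^*=\limsup_{n\to\infty}s_n$. Then
\[\hdim W(\mathcal P)=s^*\qquad\text{and}\qquad W(\mathcal P)\in\mathscr G^{s^*}([0,1]^d).\]
\end{thm}

\begin{rem}
If the $P_n$ are open, then so are the sets $T^{-n}P_n$, and $W(\mathcal P)$ is a $G_\delta$-set. For other targets it need not be one (Example \ref{e:Gdelta}), and the second assertion must then be read as saying that $W(\mathcal P)$ contains a member of the class. We prove it in this form, with $c=1$. The content condition passes to supersets, so the literal statement follows whenever $W(\mathcal P)$ is a $G_\delta$-set.
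\end{rem}

\begin{rem}
The only earlier proof known to us is that of \cite{He}. It quotes four results on $\beta$-expansions, builds a measure for each cube and each time $n$, and estimates this measure in four ranges of radii. It concludes with a large intersection criterion from \cite{He2}, which is itself derived from a mass transference principle.

Here the dynamics enters through one lemma, proved in a paragraph. Keeping exactly one preimage in each cell of a grid gives a single density $\rho_n$ that is equidistributed by construction, so there are no cylinders to count inside a given cube. One function $N_n(r)$ controls both the covers and the masses. Finally, a product of the densities $\rho_n$ gives a measure on $W(\mathcal P)$ itself, from which the content is read off directly. The proof quotes nothing beyond textbook facts about Riemann integration and weak convergence of measures.
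\end{rem}

\begin{rem}
Several ideas below come from elsewhere. The first assertion of Lemma \ref{l:full} is due to Bugeaud and Wang \cite{BW}. Lemma \ref{l:box} and the upper bound are shortened forms of arguments in \cite{He}, and the greedy rule is the column pivoting of Businger and Golub \cite{BG}. Multiplying densities along a sparse sequence is the method of Kaufman \cite{Kau}, who controls the product by its Fourier transform. Ekstr\"om and Persson \cite{EP} control such products by their energies; we use the masses of cubes. That equidistribution and a uniform energy or mass bound together imply large intersections is known from Persson and Reeve \cite{PR} and from Hu, Persson, Wu and Zhang \cite[Lemma 3.2]{HPWZ}. The latter paper applies this to ball targets for toral endomorphisms.
\end{rem}

The next two examples explain the way in which the theorem has been stated. They are not used in the proof.

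\begin{exmp}
The greedy rule cannot be replaced by the mere requirement that the lengths $|\gamma_k^{(n)}|$ be non-increasing in $k$. Take $\beta_1=\beta_2=2$ and let $P_n$ be spanned by $(4^{-n},0)$ and $(2^{-n},4^{-n})$. The greedy lengths are comparable to $4^{-n}$ and $16^{-n}$, so $\hdim W(\mathcal P)=1$. The other order gives the lengths $8^{-n}$ and $8^{-n}$, for which \eqref{eq:sn} equals $2/3$.
\end{exmp}

\begin{exmp}\label{e:Gdelta}
Take $d=1$, $\beta_1=2$ and $P_n=[0,2^{-n}]$. Let $K$ be the Cantor set of numbers in $[0,1/2]$ having a binary expansion without two consecutive zeros. Then $W(\mathcal P)\cap K$ consists of the dyadic rationals in $K$. It is countable and dense in $K$, so by Baire's theorem $W(\mathcal P)$ is not a $G_\delta$-set.
\end{exmp}

Section \ref{s:beta} deals with cylinders, Section \ref{s:cover} with parallelepipeds and the meaning of $s_n$, and Section \ref{s:proof} with the proof of Theorem \ref{t:main}. Lebesgue measure is denoted by $\lm$, and $a\lesssim b$ means $a\le cb$ with $c$ depending only on $d$.

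\section{Cylinders of the $\beta$-transformation}\label{s:beta}
Fix $\beta>1$. The only \emph{cylinder} of level $0$ is $[0,1)$. The cylinders of level $n$ are obtained by cutting each cylinder of level $n-1$, from left to right, into half-open intervals of length $\beta^{-n}$, of which the last may be shorter. By induction on $n$,
\begin{equation}\label{eq:affine}
T_\beta^nu=\beta^n(u-x)\quad\text{for $u$ in a cylinder $[x,y)$ of level $n$}.
\end{equation}
A cylinder of level $n$ is \emph{full} if its length is $\beta^{-n}$. In that case $T_\beta^n$ maps it onto $[0,1)$.

\begin{lem}\label{l:full}
Among any $n+1$ consecutive cylinders of level $n\ge1$, at least one is full. Consequently:
\begin{enumerate}
\item there are at most $3n\beta^n$ cylinders of level $n$;
\item every interval $[a,b)\subset[0,1)$ of length at least $(n+2)\beta^{-n}$ contains a full cylinder of level $n$.
\end{enumerate}
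\end{lem}
\begin{proof}
For an endpoint $x$ of a cylinder of level $n$, let $k(x)\in\{0,\dots,n\}$ be the first level at which $x$ is an endpoint. Suppose that a cylinder $[x,y)$ of level $n$ has $k(x)\le k(y)=:m$. Then $[x,y)$ is already a cylinder of level $m$. If $m\ge1$, it is not the last piece of its parent, because $y$ is new at level $m$. Whether or not $m=0$, its length is therefore $\beta^{-m}\ge\beta^{-n}$, so it is full. Thus $k$ strictly decreases across every non-full cylinder, and this cannot happen $n+1$ times in a row.

There are at most $\beta^n$ full cylinders, hence at most $n(\beta^n+1)$ others. This gives (1). The first endpoint $x\ge a$ satisfies $x<a+\beta^{-n}$, so $[x,b)$ contains $n+1$ consecutive cylinders. This gives (2).
\end{proof}

\section{Covers of parallelepipeds}\label{s:cover}
We first estimate how many cubes of a given size are needed to cover $f^nP_n$, and how much of its volume one such cube can contain. For $r>0$ put
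\[M_n(r)=\prod_{i=1}^d\max\big(1,|\gamma_i^{(n)}|/r\big).\]

\begin{lem}\label{l:box}
The set $Q=f^nP_n$ can be covered by $\lesssim M_n(r)$ cubes of side $r$, and every cube $B$ of side $r$ satisfies $\lm(Q\cap B)\lesssim\lm(Q)/M_n(r)$.
\end{lem}
\begin{proof}
Write $\gamma_k=\gamma_k^{(n)}$ and $e_k=\gamma_k/|\gamma_k|$. Let $\pi_k$ be the projection onto the orthogonal complement of $\gamma_1,\dots,\gamma_{k-1}$. By the greedy rule, every edge vector $v$ of $Q$ satisfies
\[|\langle v,e_k\rangle|=|\langle\pi_kv,e_k\rangle|\le|\pi_kv|\le|\gamma_k|.\]
So $Q$ lies in a rectangular box with sides $d|\gamma_k|$ in the directions $e_k$. Cutting this box into pieces with sides at most $r/\sqrt d$ gives the cover. Since $B$ has width at most $\sqrt d\,r$ in every direction,
\[\lm(Q\cap B)\lesssim\prod_{k=1}^d\min(|\gamma_k|,r)=\frac{|\gamma_1|\cdots|\gamma_d|}{M_n(r)}.\]
The numerator is $\lm(Q)$, as orthogonalization preserves the absolute value of the determinant.
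\end{proof}

To account for all the copies of $f^nP_n$ that make up $T^{-n}P_n$, define
\[N_n(r)=M_n(r)\prod_{i=1}^d\min(\beta_i^n,1/r).\]

\begin{lem}\label{l:N}
We have $0\le s_n\le d$ and $N_n(r)\ge r^{-s_n}$ for all $0<r\le1$, with equality at some $r=\tau_n\in\ca_n$.
\end{lem}
\begin{proof}
The expression in braces in \eqref{eq:sn} is $\log N_n(\tau)/\log(1/\tau)\ge0$. Hence $s_n\ge0$, and the minimum of $\phi(r)=r^{s_n}N_n(r)$ over $\ca_n$ is $1$. For $r\ge\max\ca_n$ we have $N_n(r)=r^{-d}$, so $s_n\le d$ and $\phi(1)=1$. Between consecutive points of $\ca_n\cup\{1\}$, the function $\phi$ is a constant multiple of a power of $r$, hence monotone. On $(0,\min\ca_n]$ it is a multiple of $r^{s_n-d}$, hence non-increasing. Therefore $\phi\ge1$ on $(0,1]$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}
\subsection{Upper bound of $\hdim W(\mathcal P)$}
Let $Z_i$ be the set of left endpoints of the cylinders of level $n$ for $\beta_i$. By \eqref{eq:affine},
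\[T^{-n}P_n\subset(Z_1\times\cdots\times Z_d)+f^nP_n.\]
By Lemma \ref{l:full}(1), $Z_i$ is covered by at most $\min(3n\beta_i^n,2/r)$ intervals of length $r\le1$. The sum of two cubes of side $r$ is a cube of side $2r$. So, by Lemma \ref{l:box}, $T^{-n}P_n$ is covered by $\lesssim n^dN_n(r)$ cubes of side $2r$. Take $r=\tau_n$. For $s>s^*$, Lemma \ref{l:N} and \eqref{eq:small} give
\[\sum_n n^dN_n(\tau_n)(2\tau_n)^s=2^s\sum_n n^d\tau_n^{s-s_n}<\infty.\]
Every tail of this family of cubes covers $W(\mathcal P)$. Hence $\hdim W(\mathcal P)\le s^*$.

\subsection{Lower bound of $\hdim W(\mathcal P)$}
Let $G$ be the set of points lying in the interior of $T^{-n}P_n$ for infinitely many $n$. It is a $G_\delta$-subset of $W(\mathcal P)$. The rest of the theorem follows once we show that
\begin{equation}\label{eq:goal}
\hc^t(G\cap D)\ge|D|^t\quad\text{for all $0<t<s^*$ and all cubes $D\subset[0,1]^d$}.
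\end{equation}
Fix $0<t<s<s^*$, and note that $t<d$. From now on, $n$ runs through the infinitely many large integers with $s_n>s$.

Put $\ell_i=1/\lfloor\beta_i^n/(n+2)\rfloor$, so that
\[(n+2)\beta_i^{-n}\le\ell_i\lesssim n\beta_i^{-n}.\]
Divide $[0,1)^d$ into a grid of translates of $\prod_i[0,\ell_i)$, called \emph{cells}. The mesh $\lambda_n=\max_i\ell_i$ tends to $0$ exponentially fast. By Lemma \ref{l:full}(2), each cell $C$ contains a product of full cylinders of level $n$. So by \eqref{eq:affine} it contains a translate $\bz_C+f^nP_n\subset T^{-n}P_n$. Choose one such translate in each cell. Let $K_n$ be the closure of $f^nP_n$ shrunk by the factor $1/2$ about its centre, and define
\[F_n=\bigcup_C(\bz_C+K_n),\qquad\rho_n=\frac{\one_{F_n}}{\lm(F_n)}.\]
Then $F_n$ is a compact subset of the interior of $T^{-n}P_n$. All cells receive the same mass, so
\begin{equation}\label{eq:cell}
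\int_C\rho_n=\lm(C)\quad\text{for every cell }C.
\end{equation}

A cube $B$ of side $r\le1$ meets at most $\prod_i(2+r/\ell_i)$ cells. By Lemma \ref{l:box}, it contains a proportion $\lesssim1/M_n(r)$ of the mass $\ell_1\cdots\ell_d$ of each. Hence
\[\int_B\rho_n\lesssim\frac{1}{M_n(r)}\prod_{i=1}^d\max(r,\ell_i).\]
The right side is at most $r^d$ if $r\ge\lambda_n$. For every $r\le 1$ it is $\lesssim n^d/N_n(r)\le n^dr^s$, by Lemma \ref{l:N}. Using the second bound when $r<\lambda_n$, we get
\begin{equation}\label{eq:mass}
\int_B\rho_n\lesssim r^d+\eta_nr^t,\qquad\text{where }\eta_n=n^d\lambda_n^{s-t}\to0.
\end{equation}

We now show that multiplication by $\rho_n$ changes a fixed function very little in the norm
\[\|g\|=\sup_B\frac1{|B|^t}\bigg|\int_Bg\,\bigg|.\]
Here $B$ ranges over all cubes in $\R^d$, and functions on $[0,1)^d$ are extended by zero.

\begin{lem}\label{l:key}
If $h\ge0$ is Riemann integrable on $[0,1)^d$, then $\|h\rho_n-h\|\to0$.
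\end{lem}
\begin{proof}
We may assume that $h\le1$. By \eqref{eq:cell}, for a bounded measurable function $u$, the averages of $u\rho_n$ and of $u$ over a cell $C$ both lie between $\inf_Cu$ and $\sup_Cu$. So they differ by at most the oscillation $\osc_Cu$. Apply this to $u=h\one_B$, where $B$ is any cube. The cells meeting the boundary of $B$ have total volume at most $2d\lambda_n$, whence
\[\bigg|\int_B(h\rho_n-h)\bigg|\le2d\lambda_n+\sum_C\lm(C)\osc_Ch=:\omega_n.\]
The number $\omega_n$ does not depend on $B$, and it tends to $0$ because $h$ is Riemann integrable. Given $0<\delta<1$, use this bound when $|B|\ge\delta$. When $|B|<\delta$, use $|h\rho_n-h|\le\rho_n+1$ and \eqref{eq:mass}. This yields
\[\|h\rho_n-h\|\lesssim\delta^{-t}\omega_n+\delta^{d-t}+\eta_n.\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Let $\varepsilon>0$ and $h_0=\one_{[0,1)^d}$. Finite products of the $\rho_n$ are Riemann integrable, so Lemma \ref{l:key} lets us choose $n_1<n_2<\cdots$ such that the functions
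\[h_k=h_{k-1}\rho_{n_k}\quad\text{satisfy}\quad\|h_k-h_{k-1}\|\le2^{-k}\varepsilon.\]
Then $\|h_k-h_0\|\le\varepsilon$ for all $k$. In particular, the measures $h_k\,d\lm$ on $[0,1]^d$ have mass at most $1+\varepsilon$, so a subsequence converges weakly to a measure $\mu$. For $k\ge j$, the function $h_k$ vanishes outside the compact set $F_{n_j}$. Thus $\mu$ is supported on $\bigcap_jF_{n_j}\subset G$. Lower bounds on closed sets and upper bounds on open sets pass to weak limits, so
\[\mu(D)\ge|D|^d-\varepsilon\qquad\text{and}\qquad\mu(B)\le|B|^d+\varepsilon|B|^t\]
for every closed cube $D\subset[0,1]^d$ and every open cube $B$.

It is enough to prove \eqref{eq:goal} for closed $D$, since any cube can be exhausted by closed ones. Let $\{B_j\}$ be a cover of $G\cap D$ by open cubes. We must show that $\sum_j|B_j|^t\ge|D|^t$, so we may assume that $|B_j|\le|D|$ for all $j$. Then
\[|D|^d-\varepsilon\le\mu(G\cap D)\le\sum_j\big(|B_j|^d+\varepsilon|B_j|^t\big)\le\big(|D|^{d-t}+\varepsilon\big)\sum_j|B_j|^t.\]
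The cover does not depend on $\varepsilon$. Letting $\varepsilon\to0$ proves \eqref{eq:goal}, and with it Theorem \ref{t:main}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} Y. Bugeaud and B.-W. Wang, Distribution of full cylinders and the Diophantine properties of the orbits in $\beta$-expansions, \emph{J. Fractal Geom.} 1 (2014), 221--241.
\bibitem{BG} P. Businger and G. H. Golub, Linear least squares solutions by Householder transformations, \emph{Numer. Math.} 7 (1965), 269--276.
\bibitem{EP} F. Ekstr\"om and T. Persson, Hausdorff dimension of random limsup sets, \emph{J. London Math. Soc.} (2) 98 (2018), 661--686.
\bibitem{Fal} K. J. Falconer, Sets with large intersection properties, \emph{J. London Math. Soc.} (2) 49 (1994), 267--280.
\bibitem{He} Y. He, Shrinking parallelepiped targets for $\beta$-dynamical systems, \emph{Ergodic Theory Dynam. Systems}, published online 2024; arXiv:2311.01031.
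\bibitem{He2} Y. He, A unified approach to mass transference principle and large intersection property, arXiv:2402.00513.
\bibitem{HV} R. Hill and S. Velani, The ergodic theory of shrinking targets, \emph{Invent. Math.} 119 (1995), 175--198.
\bibitem{HHL} Z.-N. Hu, J.-J. Huang and B. Li, Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory, arXiv:2610.19546.
\bibitem{HPWZ} Z.-N. Hu, T. Persson, W. Wu and Y. Zhang, On shrinking targets for linear expanding and hyperbolic toral endomorphisms, arXiv:2405.02582.
\bibitem{Kau} R. Kaufman, On the theorem of Jarn\'{\i}k and Besicovitch, \emph{Acta Arith.} 39 (1981), 265--267.
\bibitem{LLVZ} B. Li, L. Liao, S. Velani and E. Zorin, The shrinking target problem for matrix transformations of tori: revisiting the standard problem, \emph{Adv. Math.} 421 (2023), 108994.
\bibitem{PR} T. Persson and H. W. J. Reeve, A Frostman type lemma for sets with large intersections, and an application to Diophantine approximation, \emph{Proc. Edinb. Math. Soc.} (2) 58 (2015), 521--542.
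\bibitem{WW} B. Wang and J. Wu, Mass transference principle from rectangles to rectangles in Diophantine approximation, \emph{Math. Ann.} 381 (2021), 243--317.
\end{thebibliography}
\end{document}
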